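\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defn}[theo]{Definition}
\def\a{\mathfrak a}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\K{\mathcal K}
\def\Q{\mathsf Q}
\def\eps{\varepsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Corr}{Corr}
\begin{document}

\title[Kac-Moody algebras and conditioned Brownian motions]{Kac-Moody algebras and conditioned Brownian motions: the diffusive limits of tensor product chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the diffusive limits of the Markov chains on dominant weights given by the tensor powers of an integrable highest weight module of a symmetrizable Kac-Moody algebra. The specializations of the characters are arbitrary, provided that the weights obey the central limit theorem. Every limit is a Brownian motion conditioned to stay in the Weyl chamber of a subdiagram whose components are of finite or affine type, and every such subdiagram occurs.
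\end{abstract}

\maketitle

\section{Introduction}

The weights of the tensor powers of a representation of a semi-simple Lie algebra define a random walk, and their irreducible components define a Markov chain on the dominant weights. Ph.~Biane, Ph.~Bougerol and N.~O'Connell \cite{BBO} obtained the chain from the walk by a Pitman transformation of Littelmann paths, and proved that its scaling limit is the Brownian motion conditioned to stay in the Weyl chamber. Other limit theorems for this chain can be found in \cite{Biane,LLP2,PR}.

C.~Lecouvey, E.~Lesigne and M.~Peign\'e \cite{LLP} constructed both processes for a symmetrizable Kac-Moody algebra $\g$. One has to choose a dominant weight $\omega$ and a point $h$ at which the characters converge. The chain then jumps from $\lambda$ to $\beta$ with probability
\begin{equation}\label{kernel}
[V(\lambda)\otimes V(\omega):V(\beta)]\,\frac{\ch_\beta(h)}{\ch_\lambda(h)\ch_\omega(h)}.
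\end{equation}
In \cite{D1}, M.~Defosseux asked whether these chains have a continuous limit along some sequence $(h_n)$, and what the limits are. For $\hat{\mathfrak{sl}_2}$ she found a space-time Brownian motion conditioned to stay in the affine Weyl chamber. She treated all affine algebras, with $h_n=\rho/n$, in \cite{D2}, and general drifts in type $A$ in \cite{D4}. The limit is the radial part of a Brownian sheet \cite{D3}, and for $\hat{\mathfrak{sl}_2}$ it has a Pitman type representation \cite{BD}. To our knowledge, no scaling limit has been found for an algebra of indefinite type.

Here we answer the question for every symmetrizable Kac-Moody algebra. Let $(\omega_n,h_n)$ be any sequence, and let $k_n$ be a time scale at which the walk of the weights, normalized by its covariance, converges to a Brownian motion. Let $J$ be the set of walls of the chamber from which the walk, at time $k_n$, is at a bounded number of standard deviations. We prove the following (Theorems \ref{main} and \ref{real}).
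\begin{itemize}
\item The connected components of $J$ are of finite or affine type.
\item After a negligible time the chain forgets all the other walls, in total variation and whatever its starting point.
\item Started from the trivial representation, the chain converges to a Brownian motion conditioned to stay in the Weyl chamber of $J$.
\item For $\omega$ regular, every such $J$ occurs.
\end{itemize}
So a Weyl group of indefinite type never survives in a diffusive limit, and the affine processes of \cite{D1,D2} are the only new ones that Kac-Moody algebras produce. For instance, the process of \cite{D1} arises from the hyperbolic algebra $A_1^{++}$, and the process of type $E_8^{(1)}$ arises from $E_{10}$.

The proofs in \cite{D1,D2} rest on theta function identities, which are not available in indefinite type. Moreover $h_n$ may approach the boundary of the region of convergence, which is not explicitly known, and the Pitman transformation is an infinite composition with no continuity estimate. So it is not clear a priori that the highest weight stays near the weight. We control their difference with the Casimir element. Its expectation grows linearly in time, and a ground state transformation turns it into a Dirichlet form on the Dynkin diagram. This lets us remove the walls one at a time. To identify the limit we then follow the idea of \cite{D1}, which is to use normalized characters as test functions, together with Frenkel's relation between affine characters and heat kernels \cite{Frenkel}.

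Section \ref{sec2} contains the notations and some estimates on Littelmann paths. In section \ref{sec3} we attach a Markov chain to each subdiagram and compare these chains. The limit processes are constructed in section \ref{sec4}. The walls outside $J$ are removed in section \ref{sec5}, and the main theorem is proved in section \ref{sec6}. Section \ref{sec7} shows that all the subdiagrams occur.

\section{Kac-Moody algebras, characters and paths}\label{sec2}

Let $\g$ be the Kac-Moody algebra of an indecomposable symmetrizable generalized Cartan matrix $(a_{ij})_{i,j\in I}$, as in \cite{Kac}. We write $i\sim j$ when $a_{ij}<0$. For a weight $\lambda$ we put $\lambda_i=\langle\lambda,\alpha_i^\vee\rangle$, so that $(\alpha_j)_i=a_{ij}$ and $\rho_i=1$. The invariant form satisfies $(\lambda,\alpha_i)=d_i\lambda_i$ with $d_i>0$, and $|\lambda|^2$ stands for $(\lambda,\lambda)$, which may be negative. For $\xi=\sum\xi^i\alpha_i$ we put $\hgt\xi=\sum\xi^i$, and we order such vectors coefficientwise. The letter $C$ denotes constants depending only on $\g$, unless a sequence is under discussion, in which case they may also depend on that sequence.

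For $K\subset I$, let $\g_K$ be generated by the Cartan subalgebra $\h$ and the Chevalley generators indexed by $K$. Let $R_K$ be its set of positive roots and $Q_K$ their real span. A weight $\lambda$ is $K$-dominant if $\lambda_j\ge0$ for $j\in K$. For such an integral weight, $V_K(\lambda)$ is the irreducible $\g_K$-module of highest weight $\lambda$ and $\ch^K_\lambda$ is its character. We omit $K$ when $K=I$.

A connected $S\subset I$ is of finite type if the form is positive definite on $Q_S$. It is of affine type if the form is positive semi-definite with kernel $\R\delta$, where $\delta$ has positive coefficients. Otherwise it is of indefinite type, and by \cite[Theorem 4.3]{Kac} there are $c_j>0$ such that
\begin{equation}\label{vinberg}
\sum_{j\in S}c_ja_{jl}<0\quad\text{for all } l\in S.
\end{equation}

\medskip
\paragraph{\bf Characters}
The characters of the nontrivial modules $V(\lambda)$ all converge on the region where $\sum_{\alpha>0}\mult(\alpha)|e^{-\langle\alpha,h\rangle}|<\infty$, and only there \cite[\S11.10]{Kac}. This region is invariant under the Weyl group and lies in the Tits cone. We always take $h$ real, in its interior, and dominant:
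$$\theta_i:=\langle\alpha_i,h\rangle\ge0,\quad i\in I.$$
We call $h$ regular if all the $\theta_i$ are positive. A \emph{Gibbs weight} of a module $V$ is a random weight $X$ with $\P(X=\mu)$ proportional to $\dim(V_\mu)e^{\langle\mu,h\rangle}$. If $V$ is integrable for $\g_{\{i\}}$, the representation theory of $\mathfrak{sl}_2$ gives
\begin{equation}\label{string}
\P(X=\mu-p\alpha_i)\ge e^{-p\theta_i}\,\P(X=\mu),\quad 0\le p\le\mu_i,
\end{equation}
with equality for $p=\mu_i$. In particular $\E X_i\ge0$. For $h$ regular we let
$$\kappa_K=\sum_{\alpha\in R_K}\frac{\mult(\alpha)}{e^{\langle\alpha,h\rangle}-1}\,\alpha,$$
which is the opposite of the mean Gibbs weight of the Verma module of $\g_K$ with highest weight $0$. The next lemma is an integrated form of Freudenthal's formula.

\begin{lem}\label{casimir}
If $h$ is regular and $X$ is a Gibbs weight of $V_K(\lambda)$, then
$$\E\big(|\lambda+\rho|^2-|X+\rho|^2\big)=2(\E X,\kappa_K).$$
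\end{lem}
\begin{proof}
Let $F=e^\rho\prod_{\alpha\in R_K}(1-e^{-\alpha})^{\mult(\alpha)}$. By the Weyl-Kac formula, $F$ and $F\ch^K_\lambda$ are eigenfunctions of the Laplacian of the invariant form, with eigenvalues $|\rho|^2$ and $|\lambda+\rho|^2$. As $\nabla\log F=\rho+\kappa_K$, Leibniz's rule gives $\E|X|^2+2(\E X,\rho+\kappa_K)=|\lambda+\rho|^2-|\rho|^2$.
\end{proof}

\paragraph{\bf Littelmann paths}
Let $B_K(\lambda)$ be the set of Lakshmibai-Seshadri paths of shape $\lambda$ for $\g_K$. Its generating series is $\ch_\lambda^K$. All our paths are concatenations, denoted by $*$, of such paths. We write $\wt\pi$ for the endpoint of $\pi$, and $\eps_j(\pi)=-\min_t\pi(t)_j$ for the number of times the raising operator $e_j$ can be applied to $\pi$. A \emph{$K$-raising} of $\pi$ is a path obtained from $\pi$ by operators $e_j$, $j\in K$. We use the following results of \cite{Littelmann}.
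\begin{itemize}
\item The component of $\pi$ under the root operators indexed by $K$ contains exactly one path $\pi^K$ which stays $K$-dominant. This path is a $K$-raising of $\pi$, and the component is isomorphic to $B_K(\wt\pi^K)$.
\item The path $e_j(\pi*\pi')$ is $e_j\pi*\pi'$ or $\pi*e_j\pi'$. Hence $(\pi*\pi')^K=\pi^K*\pi''$, where $\pi''$ is a $K$-raising of $\pi'$.
\item One has $e_j\pi(t)=\pi(t)+\varphi(t)\alpha_j$ with $0\le\varphi\le1$.
\end{itemize}
We put $\xi_K(\pi)=\wt\pi^K-\wt\pi$. Every $K$-raising $\pi'$ of $\pi$ satisfies
\begin{equation}\label{raising}
0\le\wt\pi'-\wt\pi\le\xi_K(\pi),\qquad \eps_i(\pi')\le\eps_i(\pi)+C\hgt\xi_K(\pi).
\end{equation}
A \emph{Gibbs path} of a union of components is a random path chosen with probability proportional to $e^{\langle\wt\pi,h\rangle}$. A concatenation of independent Gibbs paths is a Gibbs path.

\begin{lem}\label{paths}
\begin{enumerate}[(i)]
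\item One has $\xi_K(\pi)\le\xi_K(\pi*\pi')\le\xi_K(\pi)+\xi_K(\pi')$, and if $T\subset K$ then $(\xi_K-\xi_T)(\pi)\le(\xi_K-\xi_T)(\pi*\pi')$.
\item If the components of $T$ are of finite type, $\hgt\xi_T(\pi)\le C\max_{j\in T}\eps_j(\pi)$.
\item A Gibbs path $\pi$ with endpoint $X$ satisfies $\E\,\eps_j(\pi)^2\le\Var X_j$, and $\P(\eps_j(\pi)\ge a,\,|X_j|\le b)\le(b+1)/a$ for $a,b>0$.
\end{enumerate}
\end{lem}
\begin{proof}
The first point follows from $(\pi*\pi')^K=\pi^K*\pi''$ and $(\xi_K-\xi_T)(\pi)=\xi_K(\pi^T)$.

For (ii), take $\lambda$ with $\lambda_l=\max_{j\in T}\eps_j(\pi)$ for all $l\in T$. The path $\lambda+\pi$ is $T$-dominant, so $V_T(\lambda+\wt\pi)$ occurs in $V_T(\lambda)\otimes V_T(\wt\pi^T)$. Therefore $\lambda-\xi_T(\pi)$ is a weight of the finite dimensional module $V_T(\lambda)$, which gives the bound.

For (iii), condition on the $j$-string of $\pi$. Then $X_j+2\eps_j$ is constant and the probabilities $\P(\eps_j=p)$ are nonincreasing in $p$. This gives the second bound. Such a law is a mixture of uniform laws on sets $\{0,\dots,M\}$, and each of these has second moment at most four times its variance. This gives the first bound.
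\end{proof}

In affine type the form does not see $\delta$, and the following estimate is uniform in $\lambda$.

\begin{lem}\label{tame}
Let $S$ be connected, of finite or affine type. Let $i\in S$ with $\theta_i>0$, and $T=S\setminus\{i\}$. If $\pi$ is a Gibbs path of $B_S(\lambda)$ and $\zeta=\xi_S(\pi)-\xi_T(\pi)$, then $\E|\zeta|^2\le C\theta_i^{-2}$.
\end{lem}
\begin{proof}
By continuity we may assume that $h$ is regular. Let $\kappa=\kappa_S-\kappa_T$. We apply Lemma \ref{casimir} to $V_S(\lambda)$ and to its $\g_T$-components, and subtract. As $\wt\pi=\lambda-\zeta-\xi_T(\pi)$, we get
\begin{equation}\label{four}
\tfrac12\E|\zeta|^2=(\E\zeta-\kappa,\lambda+\rho)+(\kappa,\E\xi_T(\pi))+(\kappa,\rho)+(\kappa,\E\zeta).
\end{equation}

We claim that $\E\zeta\le\kappa$. Let $\pi_N$ be an independent Gibbs path of $B_S(N\rho)$. By Lemma \ref{paths}(i) and comparison with Verma modules, $\xi_S(\pi*\pi_N)$ is bounded in $L^2$ as $N\to\infty$. The endpoints of $(\pi*\pi_N)^S$ and $(\pi*\pi_N)^T$ are thus $N\rho$ plus a tight term. So $-\xi_S(\pi*\pi_N)$ and $-\xi_T(\pi*\pi_N)$ converge in law to the Gibbs weights of the corresponding Verma modules, and the difference of the means of $\xi_S$ and $\xi_T$ tends to $\kappa$. The claim follows from Lemma \ref{paths}(i), and the first term of (\ref{four}) is nonpositive.

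For $j\in T$, the reflection $s_j$ permutes $R_S\setminus R_T$, and $\langle s_j\alpha,h\rangle\le\langle\alpha,h\rangle$ when $(\alpha,\alpha_j)>0$. Hence $(\kappa,\alpha_j)\le0$, and the second term is nonpositive.

For $p\ge1$, at most $C$ roots of $R_S$, counted with multiplicity, have coefficient $p$ on $\alpha_i$, and they have height at most $Cp$. So $(\kappa,\rho)\le C\sum_p p/(e^{p\theta_i}-1)\le C\theta_i^{-2}$.

Finally $|\kappa|\le C/\theta_i$. This is clear in finite type. In affine type the imaginary roots do not contribute to $|\kappa|$. The real roots of $R_S\setminus R_T$ form finitely many progressions $\{\alpha+pp_0\delta:p\ge0\}$, with $p_0$ fixed \cite[Proposition 6.3]{Kac}, and these come in pairs which are opposite modulo $\R\delta$. The first terms satisfy $\theta_i\le\langle\alpha,h\rangle\le C\langle\delta,h\rangle$. Since $1/(e^x-1)$ decreases, the sums of $1/(e^{\langle\cdot,h\rangle}-1)$ over two opposite progressions differ by at most $C/\theta_i$.

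The form is positive semi-definite on $Q_S$, so (\ref{four}) now gives $\E|\zeta|^2\le C\theta_i^{-2}+C\theta_i^{-1}(\E|\zeta|^2)^{1/2}$.
\end{proof}

\section{Markov chains attached to the subdiagrams}\label{sec3}

Let $\omega$ be a dominant integral weight with $\omega_i>0$ for some $i$, and let $\pi_1,\pi_2,\dots$ be independent Gibbs paths of $B(\omega)$.

\medskip
\paragraph{\bf The random walk}
We let $X(r)=\wt(\pi_1*\dots*\pi_r)$, $m=\E X(1)$, and
$$X(1)=\omega-\sum_{j\in I}\nu^j\alpha_j,\qquad\bar\nu_j=\E\nu^j.$$
The $\nu^j$ are nonnegative integers, and their covariance matrix is nondegenerate because $I$ is connected. The quantity
$$\Omega_K(\pi)=|\wt\pi^K+\rho|^2-|\wt\pi+\rho|^2$$
is nonnegative \cite[Proposition 11.4]{Kac}, and
\begin{equation}\label{linear}
\E\,\Omega_K(\pi_1*\dots*\pi_r)=r\,\E\,\Omega_K(\pi_1).
\end{equation}
Indeed, for $h$ regular both sides equal $2r(m,\kappa_K)$ by Lemma \ref{casimir}, and the general case follows by continuity.

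\medskip
\paragraph{\bf The $K$-chains}
Let $\lambda$ be $K$-dominant and let $\pi_0$ be an independent Gibbs path of $B_K(\lambda)$. There is a sequence $(\pi_r')$ such that
$$(\pi_0*\dots*\pi_r)^K=\pi_0^K*\pi_1'*\dots*\pi_r'\quad\text{for all } r.$$
Each block of consecutive $\pi'_r$ is a $K$-raising of the same block of the $\pi_r$. The \emph{$K$-chain from $\lambda$} is $\Lambda^K(r)=\lambda+\wt(\pi_1'*\dots*\pi_r')$. A value of $(\pi_1',\dots,\pi_r')$ is possible exactly when $\lambda+\pi_1'*\dots*\pi_r'$ stays $K$-dominant. If this path ends at $\beta$, its probability is
\begin{equation}\label{law}
\frac{\ch^K_\beta(h)}{\ch^K_\lambda(h)\ch_\omega(h)^r}.
\end{equation}
So $\Lambda^K$ is a Markov chain, and $\Lambda=\Lambda^I$ has the transition probabilities (\ref{kernel}), as in \cite{LLP}. Given $\Lambda^K(r)$, the weight $\wt\pi_0+X(r)$ is a Gibbs weight of $V_K(\Lambda^K(r))$. If $S$ is a component of $K$, the coordinates $(\Lambda^K_j)_{j\in S}$ evolve as those of the $S$-chain.

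Let $L\subset K$, with $\theta_i>0$ for $i\in K\setminus L$. Let $M_{K,L}$ be the symmetric algebra of the sum of the root spaces $\g_{-\alpha}$, $\alpha\in R_K\setminus R_L$. It is an integrable $\g_L$-module. The module $V_K(\lambda)$ is a quotient of the parabolic Verma module, which has the character of $V_L(\lambda)\otimes M_{K,L}$. The kernel is generated by the vectors $f_i^{\lambda_i+1}v_\lambda$, $i\in K\setminus L$ \cite[Corollary 10.4]{Kac}. Thus
$$u_{K,L}(\lambda)=\frac{\ch_\lambda^K(h)}{\ch^L_\lambda(h)\,\ch M_{K,L}(h)}\in\,]0,1],\qquad u_{I,L}=u_{I,K}\,u_{K,L}.$$

\begin{lem}\label{compare}
Let $u=u_{K,L}$.
\begin{enumerate}[(i)]
\item The laws of the whole trajectories of the $K$-chain and of the $L$-chain from $\lambda$ are within $1-u(\lambda)$ in total variation. The process $1/u(\Lambda^K(r))$ is a supermartingale.
\item A Gibbs weight of $V_K(\lambda)$ is within $1-u(\lambda)$, in total variation, of the sum of independent Gibbs weights of $V_L(\lambda)$ and $M_{K,L}$.
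\item Let $K=L\cup\{i\}$ and $p\ge1$. Then $u(\lambda)$ is at least the probability that the path $\lambda+\pi_1'*\pi_2'*\cdots$ of the $L$-chain keeps its $i$-th coordinate nonnegative and that $\Lambda^L(Np)_i\to\infty$ as $N\to\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $E_r$ be the event that the path of the $L$-chain is $K$-dominant up to time $r$. By (\ref{law}), up to time $r$ the $K$-chain has density $1_{E_r}u(\Lambda^L(r))/u(\lambda)\le1/u(\lambda)$ with respect to the $L$-chain. This gives (i). Point (ii) holds because $V_K(\lambda)$ is a quotient of relative mass $u(\lambda)$. In (iii), the kernel of the quotient map lies in $\alpha_i$-degree greater than $\lambda_i$. So $u(\beta)\to1$ as $\beta_i\to\infty$, uniformly in the other coordinates. We conclude by Fatou's lemma in $u(\lambda)=\E(1_{E_r}u(\Lambda^L(r)))$.
\end{proof}

\section{Conditioned Brownian motions in finite and affine chambers}\label{sec4}

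Let $S$ be connected, of finite or affine type. Let $E$ be the quotient of $\h^*_\R$ by the weights whose coordinates in $S$ vanish. It is in duality with $Q_S$, and we identify it with $\R^S$ by
$$x\mapsto\big((x,\alpha_j)/|\alpha_j|\big)_{j\in S}.$$
The Weyl chamber $\mathcal C$ is then the closed orthant. The image $\a$ of $Q_S$ in $E$ is a Euclidean space. In finite type $\a=E$. In affine type $\a$ is the kernel of the level $\ell(x)=(x,\delta)$, and we write $\hat x=x/\ell(x)$.

We fix $g\in\mathcal C$, with $g\ne0$ in affine type. Let $B_t=B_0+tg+b_t$, where $b$ is a standard Brownian motion of $\a$, and let $G_t$ be the semigroup of $B$. In coordinates, $B$ has covariance $(\alpha_i,\alpha_j)/(|\alpha_i||\alpha_j|)$. In affine type it is a space-time Brownian motion, the level being the time component.

\medskip
\paragraph{\bf A class of harmonic functions}
Summing over the Weyl group of $S$, let
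$$\Theta(x,y)=\sum_w\det(w)e^{(wx-x,y)},\qquad\Phi(x,y)=\frac{\Theta(x,y)}{\Pi(x)\Pi(y)},\qquad\Psi(x,y)=\Pi(x)\Phi(x,y),$$
where $\Pi$ is defined as follows.

In finite type $\Pi(x)=\prod_{\alpha\in R_S}(\alpha,x)$. By Harish-Chandra's formula, $\Phi(x,y)$ is a constant multiple of $e^{-(x,y)}H(x,y)$, where $H(x,y)=\int_Ue^{(\mathrm{Ad}(v)x,y)}dv$ and $U$ is the compact group of type $S$.

In affine type, $x$ and $y$ have positive levels. The part $\mathcal A$ of level one of $\mathcal C$ is the alcove of a simply connected compact group $U$. Its Dirichlet ground state is the Weyl denominator, with eigenvalue $\lambda_0>0$ for $-\frac12\Delta$, and $\Pi(x)$ is the value at $\hat x$ of this ground state, normalized in $L^2(\mathcal A)$. With $\tau=1/(\ell(x)\ell(y))$ one has
$$(wx-x,y)=-\big(|w\hat x-\hat y|^2-|\hat x-\hat y|^2\big)/2\tau.$$
So, by the reflection principle, $\Theta(x,y)$ is the quotient of the Dirichlet heat kernel of $\mathcal A$ by the free heat kernel, at time $\tau$ and at the points $\hat x,\hat y$. Expanding in eigenfunctions gives Frenkel's formula (\cite{Frenkel}, see also \cite{D3})
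\begin{equation}\label{frenkel}
\Phi(x,y)=(2\pi\tau)^{\dim\a/2}\,e^{|\hat x-\hat y|^2/2\tau-\lambda_0\tau}\,P_\tau(\hat x,\hat y),
\end{equation}
where $P_\tau(x,y)=\sum_\chi e^{-\tau c_\chi}\chi(x)\chi(-y)$. The sum runs over the irreducible characters of $U$, and $c_\chi$ is the eigenvalue of $\chi$. The function $P_\tau$ is entire. It is positive at real points, being an average of the heat kernel of $U$ over a conjugacy class. It tends to $1$ exponentially fast and locally uniformly as $\mathrm{Re}\,\tau\to\infty$.

For $z$ in the complexification of $\a$, let $\phi(x,y,z)=\Phi(x,y+z)/\Phi(x,y)$. In affine type,
\begin{equation}\label{phi}
\phi(x,y,z)=\exp\Big(\frac{\ell(x)}{2\ell(y)}|z|^2-(x-\ell(x)\hat y,z)\Big)\frac{P_\tau(\hat x,\hat y+z/\ell(y))}{P_\tau(\hat x,\hat y)}.
\end{equation}
In both types, $\phi$ is continuous for $x\in\mathcal C$ and $y$ near $g$, with $\phi(0,y,z)=1$.

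\begin{lem}\label{semiclassical}
There is a Markov kernel $\K$ from $\mathcal C$ to $E$, with $\K(x,\cdot)$ carried by $x+\a$, such that $\int e^{(x'-x,z)}\K(x,dx')=\phi(x,g,z)$ for imaginary $z$. It has the following properties.
\begin{enumerate}[(i)]
\item Let $y_n\in E$ be defined by $(y_n,\alpha_j)=\langle\alpha_j,h_n\rangle$. Suppose that $\sigma_n\to\infty$, $\sigma_ny_n\to g$ and $\lambda_n/\sigma_n\to x$ in $E$. If $X_n$ is a Gibbs weight of $V_S(\lambda_n)$ for $h_n$, then $X_n/\sigma_n$ converges in law to $\K(x,\cdot)$.
\item The map $\nu\mapsto\nu\K$ is injective on finite signed measures on $\mathcal C$.
\end{enumerate}
\end{lem}
\begin{proof}
The Weyl-Kac formula reads $e^{-\langle\lambda,h_n\rangle}\ch^S_\lambda(h_n)=\Theta(\lambda+\rho,y_n)/\Theta(\rho,y_n)$, and $\Phi(\sigma x,y/\sigma)=\Phi(x,y)$. Hence
$$\E\,e^{(X_n-\lambda_n,z)/\sigma_n}=\frac{\phi((\lambda_n+\rho)/\sigma_n,\sigma_ny_n,z)}{\phi(\rho/\sigma_n,\sigma_ny_n,z)}\longrightarrow\phi(x,g,z).$$
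L\'evy's theorem gives the existence of $\K$ and (i).

Suppose that $\nu\K=0$. In finite type, $e^{-(x',g)}\K(x,dx')$ is the projection on $\a$ of the uniform law on the adjoint orbit of $x$, divided by $H(x,g)\ge1$. An invariant finite measure on the Lie algebra of $U$ is determined by its projection on $\a$, as one sees on its Fourier transform. So $\nu=0$. In affine type $\K$ preserves the level, so by disintegration we may assume that $\nu$ lives on one level, and that this level is positive. By (\ref{phi}) and analyticity, $\int P_\tau(\hat x,y)P_\tau(\hat x,\hat g)^{-1}\nu(dx)=0$ for all $y$. So $P_\tau(\hat x,\hat g)^{-1}\nu(dx)$ annihilates all the characters of $U$, whose span is dense in the continuous functions on $\mathcal A$.
\end{proof}

\paragraph{\bf The conditioned process}
Each term of $\Theta(\cdot,y)$ has the form $e^{(\cdot,\eta)}$ with $\eta=w^{-1}y-y$, and $\frac12|\eta|^2+(y,\eta)=0$. Let $T_{\mathcal C}$ be the hitting time of $\partial\mathcal C$. By It\^o's formula,
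\begin{equation}\label{mart}
\Psi(B_t,g+z)\,e^{(b_t,z)-t|z|^2/2},
\end{equation}
stopped at $T_{\mathcal C}$, is a local martingale which vanishes at $T_{\mathcal C}$. It is a martingale, since it is bounded on bounded time intervals in affine type and has at most exponential growth in finite type. The function $\Psi(\cdot,g)$ is positive in the interior of $\mathcal C$.

\begin{defn}
The Brownian motion with drift $g$ conditioned to stay in $\mathcal C$ is the continuous Markov process $Z$ in the interior of $\mathcal C$ with semigroup
$$\Q_t(x,dx')=\frac{\Psi(x',g)}{\Psi(x,g)}\,\P_x(B_t\in dx',\,T_{\mathcal C}>t).$$
The process started from $0$ is the one whose law $\Q_t(0,dx)$ at time $t>0$ is proportional to $1_{\mathcal C}(x)\Pi(x)\Psi(x,g)\,G_t(0,dx)$.
\end{defn}

For $g=0$ in finite type this is the process of \cite{BBO}. In affine type it is the process of \cite{D1,D2,D4}.

\begin{prop}\label{intertwine}
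If $x=0$ or $x$ is in the interior of $\mathcal C$, then $\Q_t\K(x,\cdot)=\K G_t(x,\cdot)$. In particular $\Q_s(0,\cdot)\Q_t=\Q_{s+t}(0,\cdot)$.
\end{prop}
\begin{proof}
We must show that $\E_x\big(e^{(Z_t-x-tg,z)}\phi(Z_t,g,z)\big)=\phi(x,g,z)e^{t|z|^2/2}$. For $x$ in the interior, this is the martingale property of (\ref{mart}). Let $x=0$. In finite type, $Z_t$ has density proportional to $\Pi(x')^2H(x',g)e^{-|x'|^2/2t}$, and the identity is a Gaussian integral on the Lie algebra of $U$. In affine type, $\ell(Z_t)=t\ell(g)$ and $\hat Z_t$ has density $\Pi^2P_\tau(\cdot,\hat g)$ with $\tau=1/(t\ell(g)^2)$. The identity then follows from (\ref{phi}) and $\int_{\mathcal A}\Pi^2P_\tau(\cdot,y)=1$. The last assertion follows from Lemma \ref{semiclassical}(ii).
\end{proof}

Let now $J\subset I$ have components of finite or affine type, and let $\gamma\in\R_+^J$. The conditioned Brownian motion of type $(J,\gamma)$ is the process in $\R_+^J$ formed by independent processes as above, one for each component, with drifts given by $\gamma$. We call an affine component \emph{collapsed} if $\gamma$ vanishes on it. On such a component the level does not grow, and the process from $0$ is defined to be identically $0$.

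\section{The walls that the chain forgets}\label{sec5}

From now on $\omega$, $h$ and an integer $k$ depend on a parameter $n\to\infty$, which we usually omit. Our only assumption is the central limit theorem for the weights.

\medskip
\noindent{\bf (G)} \emph{One has $k\to\infty$, and the vector $X(k)-km\in Q_I$, normalized by its covariance matrix, converges in law to a standard Gaussian vector.}
\medskip

For any sequence $(\omega_n,h_n)$, (G) holds as soon as $k_n$ grows fast enough. By Feller's theorem it is equivalent to Lindeberg's condition, so it implies Donsker's theorem for the walk. Let
$$\sigma_i^2=\Var X(k)_i,\qquad\gamma_i=\lim_{n\to\infty}\frac{km_i}{\sigma_i}\in[0,\infty],\qquad J=\{i\in I:\gamma_i<\infty\}.$$
The limits exist along a subsequence, and we assume that they exist. For nonnegative sequences, $a\lesssim b$ means $a=O(b)$, $a\ll b$ means $a=o(b)$, and $a\asymp b$ means $a\lesssim b\lesssim a$.

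\begin{lem}\label{walls}
\begin{enumerate}[(i)]
\item For $i\in I$, $\sigma_i\to\infty$, $k\bar\nu_i\to\infty$ and $\E(\nu^i)^2\ll k\bar\nu_i^2$.
\item For $i\in I$, $\theta_i\sigma_i\to2\gamma_i$.
\item Let $j\in J$, and let $f=f_n$ be linear forms with $\Var f(X(k))=1$. Then $\sigma_jf(\alpha_j)-2\Corr(f(X(k)),X(k)_j)\to0$.
\item If $j\in J$ and $i\sim j$, then $\sigma_j\lesssim\sigma_i$. If moreover $i\in J$, then $d_i\sigma_i^2/d_j\sigma_j^2\to1$. For $i,j\in J$, $\Corr(X(k)_i,X(k)_j)\to(\alpha_i,\alpha_j)/(|\alpha_i||\alpha_j|)$. The components of $J$ are of finite or affine type.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If integer valued variables are asymptotically Gaussian after standardization, their variance tends to infinity. If they are also nonnegative, their standard deviation is negligible compared with their mean. We apply this to $X(k)_i$ and to the sum of $k$ copies of $\nu^i$.

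(ii) Let $Y=X(k)_i/\sigma_i$ and let $\mathcal N$ be a standard Gaussian variable. If $\gamma_i<\infty$, then $Y$ converges in law to $\mathcal N+\gamma_i$, and (\ref{string}) gives $\P(Y<-1)=\E(e^{-\theta_i\sigma_iY}1_{Y>1})$. In the limit, $2\gamma_i$ is the only value of $\lim\theta_i\sigma_i$ in $[0,\infty]$ which satisfies this equation. If $\gamma_i=\infty$ and $\theta_i\sigma_i\le C$ along a subsequence, then (\ref{string}) with $p=[a\sigma_i]$ gives $\P(|\mathcal N+2a|\le1)\ge e^{-Ca}\P(|\mathcal N|\le1)$ for all $a>0$, which is false.

(iii) Let $F=f(X(k)-km)$, $Y=X(k)_j/\sigma_j$ and $c=\sigma_jf(\alpha_j)$. The equality case of (\ref{string}) gives
$$\E\,\varphi(F-cY,-Y)=\E\big(\varphi(F,Y)e^{-\theta_j\sigma_jY}\big)$$
for continuous $\varphi$ with compact support. Along a subsequence, $(F,Y)$ converges to a Gaussian vector with unit variances and some correlation $\varrho$. Taking $\varphi$ supported away from $\{Y=0\}$ shows that $c$ is bounded, so we may assume that it converges. An exponential tilt does not change a Gaussian covariance. Hence $\lim c-\varrho=\varrho$.

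(iv) With $f=\alpha_i^\vee/\sigma_i$, point (iii) says that $a_{ij}\sigma_j/\sigma_i-2\Corr(X(k)_i,X(k)_j)\to0$. Together with $d_ia_{ij}=d_ja_{ji}$, this gives the first three assertions. A limit of correlation matrices is positive semi-definite, which gives the last one.
\end{proof}

The next lemma is the main step. It finds a wall from which the highest weight escapes at a linear speed.

\begin{lem}\label{key}
Let $S\subset I$ be connected and not contained in $J$. Along a subsequence, there are $i\in S\setminus J$, numbers $0<s\le km_i$ and a constant $C$ with the following properties, for every $\eta>0$ and $\pi=\pi_1*\dots*\pi_{[\eta k]}$.
\begin{enumerate}[(a)]
\item There is $F=F(\pi)\ge0$ with $\E F\ll s$, such that every $(S\setminus\{i\})$-raising $\pi'$ of $\pi$ satisfies
$$(\wt\pi')_i\ge\eta s-F,\qquad\eps_i(\pi')\le C\eta s+F.$$
\item The probability that $\Lambda^S([\eta k])_i<\eta s/2$ tends to $0$, uniformly in the starting point of the $S$-chain.
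\end{enumerate}
\end{lem}

\begin{proof}[Proof when $S$ is of finite or affine type]
We choose $i\in S\setminus J$ with $m_i$ maximal, and put $s=km_i$ and $T=S\setminus\{i\}$. For $j\in S\setminus J$ we have $\sigma_j\ll km_j\le s$. By Lemma \ref{walls}(iv) and connectedness, $\sigma_j\ll s$ for all $j\in S$. The components of $T$ are of finite type, so Lemma \ref{paths} shows that $\E\,\eps_i(\pi)$ and $\E\hgt\xi_T(\pi)$ are $o(s)$. Also $\E|(\wt\pi)_i-\eta s|\ll s$. Now (a) follows from (\ref{raising}).

For the $S$-chain from $\lambda$, write $(\pi_0*\pi)^T=\pi_0^T*\pi'$ and $\zeta=\xi_S-\xi_T$. Then
$$\Lambda^S([\eta k])=\lambda+\wt\pi'+\zeta(\pi_0*\pi)-\zeta(\pi_0).$$
By Lemma \ref{tame} and the Cauchy-Schwarz inequality, the $i$-th coordinates of the last two terms have $L^2$ norm at most $C/\theta_i$. Since $1/\theta_i\ll\sigma_i\ll s$, (b) follows from (a).
\end{proof}

\begin{proof}[Proof when $S$ is of indefinite type]
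Write $X(1)=\varpi-\sum_{j\in S}\nu^j\alpha_j$. For $j\in S$, the coordinate $\varpi_j=\omega_j+\sum_{l\notin S}|a_{jl}|\nu^l$ is nonnegative. Let $p_j=\E\varpi_j$. By Lemma \ref{walls}(i), $\E\varpi_j^2=o(k)p_j^2$. For $v\in\R^S$ let $[v]=\sum_jv_j\bar\nu_j\alpha_j$. In what follows, sums run over $S$ or over its edges. Since $([1],\alpha_j)=d_j(p_j-m_j)$, we have the ground state identity
\begin{equation}\label{ground}
\begin{gathered}
([v],[w])=\sum_jd_j\bar\nu_j(p_j-m_j)v_jw_j+\mathcal E(v,w),\\
\mathcal E(v,w)=\sum_{j\sim l}|(\alpha_j,\alpha_l)|\,\bar\nu_j\bar\nu_l(v_j-v_l)(w_j-w_l).
\end{gathered}
\end{equation}
We put
$$D=\sum_jd_j\bar\nu_j(p_j+m_j).$$
By (\ref{vinberg}),
\begin{equation}\label{big}
\max_{j\in S}m_j\gtrsim\max_{j\in S}\bar\nu_j.
\end{equation}
Since $k\bar\nu_j\to\infty$ for all $j$, this implies $\max_{j\in S}\bar\nu_j\ll kD$.

\smallskip
\emph{Step 1: one step of the walk.} Let $w^1_j=\nu^j/\bar\nu_j$. The weights $\varpi$ and $\wt\pi_1^S$ are $S$-dominant, and their difference is a sum of roots of $R_S$. So $|\wt\pi_1^S+\rho|^2\le|\varpi+\rho|^2$, and
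$$\Omega_S(\pi_1)\le2([w^1],\varpi+\rho)-|[w^1]|^2.$$
With (\ref{ground}) this gives
$$\Omega_S(\pi_1)+\mathcal E(w^1,w^1)\le\sum_jd_j\Big(2\nu^j(\varpi_j+1)+\frac{m_j}{\bar\nu_j}(\nu^j)^2\Big).$$
By Lemma \ref{walls}(i) and the Cauchy-Schwarz inequality, the right-hand side has expectation $o(kD)$. Both terms on the left are nonnegative, so each has expectation $o(kD)$.

\smallskip
\emph{Step 2: a block of $r=[\eta k]$ steps.} Let $w$ and $\tilde\varpi$ be the averages of $w^1$ and $\varpi$ over the block, so that $\wt\pi=r(\tilde\varpi-[w])$. In $L^2$ we have $w_j\to1$ and $\tilde\varpi_j=p_j(1+o(1))$. The form $\mathcal E$ vanishes on constants, so $\E\,\mathcal E(w,w)=r^{-1}\E\,\mathcal E(w^1,w^1)\ll D$. Write
$$\xi_S(\pi)=r[v],\qquad\text{where } 0\le v_j\le w_j.$$
We have $\Omega_S(\pi)\ge|\xi_S(\pi)|^2+2(\xi_S(\pi),\wt\pi)$. By (\ref{ground}),
$$\frac{\Omega_S(\pi)}{r^2}\ge\sum_jd_j\bar\nu_j\big((p_j-m_j)(v_j^2-2v_jw_j)+2v_j\tilde\varpi_j\big)+\mathcal E(v,v)-2\mathcal E(v,w).$$
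By (\ref{linear}) and Step 1, the left-hand side is $o(D)$ in $L^1$. On the right, replacing $w_j$ by $1$ and $\tilde\varpi_j$ by $p_j$ in the sum costs $o(D)$ in probability. The bracket then becomes $p_jv_j^2+m_jv_j(2-v_j)$, and $v_j\le1+o(1)$ in probability. Moreover $2\mathcal E(v,w)\le\frac12\mathcal E(v,v)+2\mathcal E(w,w)$. We obtain
\begin{equation}\label{dirichlet}
\frac1D\Big(\sum_jd_j\bar\nu_j(p_j+m_j)v_j^2+\mathcal E(v,v)\Big)\to0\quad\text{in probability}.
\end{equation}

\smallskip
\emph{Step 3: the choice of the wall.} We pass to a subsequence along which all the ratios compared below converge in $[0,\infty]$. They do not depend on $\eta$. We look for $i\in S$ and a set $N$ of neighbours of $i$ in $S$ such that
\begin{equation}\label{choice}
v_l\to0\text{ in probability for } l\in N,\qquad\Gamma:=p_i+\sum_{l\in N}|a_{il}|\bar\nu_l-2\bar\nu_i\gtrsim\bar\nu_i,
\end{equation}
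with $\Gamma>0$. Note that $\Gamma\le m_i$, with equality if $N$ contains all the neighbours of $i$ in $S$. Let $a\in S$ be such that $\bar\nu_a(p_a+m_a)\asymp D$. By (\ref{dirichlet}), $v_a\to0$, and $v_j-v_l\to0$ along every edge with $\bar\nu_j\bar\nu_l\gtrsim D$.

Suppose first that $p_a+m_a\gg\bar\nu_a$. As $p_a\le m_a+2\bar\nu_a$, we have $m_a\gg\bar\nu_a$ and $D\asymp\bar\nu_am_a$. We take $i=a$, and for $N$ the neighbours $l$ with $\bar\nu_l\gtrsim m_a$. Then $v_l\to0$ on $N$ and $\Gamma/m_a\to1$.

Otherwise $D\lesssim\bar\nu_a^2$. Let $T$ be the connected component of $a$ in $\{l\in S:\bar\nu_l\gtrsim\bar\nu_a\}$. Then $v_l\to0$ on $T$. If $T\ne S$, we take $i\in S\setminus T$ adjacent to $T$, and for $N$ its neighbours in $T$. Then $\bar\nu_i\ll\bar\nu_a\lesssim\Gamma$. If $T=S$, we take $i$ with $m_i$ maximal, and for $N$ all its neighbours in $S$. Then $\Gamma=m_i\gtrsim\bar\nu_i$ by (\ref{big}). In each case (\ref{choice}) holds.

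\smallskip
\emph{Step 4: conclusion.} Since $\bar\nu_i\lesssim m_i$, we have $\sum_{l\in I}|a_{il}|\bar\nu_l\lesssim m_i$. So Lemma \ref{walls}(i) gives $\sigma_i\ll km_i$, that is, $i\notin J$. Let $s=k\Gamma$. Any $S$-raising $\pi'$ of $\pi$ has endpoint $r(\tilde\varpi-[w'])$ with $w-v\le w'\le w$. In particular $w'\ge0$, and
$$(\wt\pi')_i\ge r\Big(\tilde\varpi_i+\sum_{l\in N}|a_{il}|\bar\nu_l(w_l-v_l)-2\bar\nu_iw_i\Big),\qquad\eps_i(\pi')\le r\bar\nu_iw_i.$$
For $l\in N$, $v_l\to0$ in $L^1$ because $v_l\le w_l$. By (\ref{choice}), $p_i$, $\bar\nu_i$ and the $\bar\nu_l$, $l\in N$, are all $O(\Gamma)$. This proves (a), and even for all $S$-raisings. As $\Lambda^S(r)=\lambda+\wt\pi'$ for one of them, (b) follows.
\end{proof}

\begin{prop}\label{forget}
Let $\eta>0$ and let $\lambda_n$ be dominant integral weights.
\begin{enumerate}[(i)]
\item If $(\lambda_n)_i\ge\eta km_i$ for all $i\notin J$, then $u_{I,J}(\lambda_n)\to1$.
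\item For the chain from $\lambda_n$, $u_{I,J}(\Lambda([\eta k]))\to1$ in probability, with no condition on $\lambda_n$.
\end{enumerate}
\end{prop}
\begin{proof}
It is enough to argue along subsequences. Let $J\subsetneq K\subset I$, and let $S$ be a component of $K$ not contained in $J$. Let $i$ and $s$ be given by Lemma \ref{key}, and let $L=K\setminus\{i\}$. Then $u_{K,L}=u_{S,S\setminus\{i\}}$. We claim that, for every $\epsilon>0$,
\begin{equation}\label{deep}
u_{K,L}(\lambda)\to1\quad\text{uniformly on }\{\lambda:\lambda_i\ge\epsilon s\}.
\end{equation}
Choose $\eta'$ with $(C+1)\eta'\le\epsilon$, and cut time into blocks of length $[\eta'k]$. Let $F_1,F_2,\dots$ be the corresponding independent copies of $F$. By the maximal ergodic inequality, with probability at least $1-2\E F/(\eta's)$ we have $F_1+\dots+F_N\le N\eta's/2$ for all $N$. On this event, during the $N$-th block, the path of the $(S\setminus\{i\})$-chain has $i$-th coordinate at least
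$$\epsilon s+(N-1)\eta's-C\eta's-(F_1+\dots+F_N)\ge N\eta's/2.$$
So (\ref{deep}) follows from Lemma \ref{compare}(iii).

Removing the walls one by one gives $I=K_0\supset\dots\supset K_q=J$, and $u_{I,J}$ is the product of the $u_{K_p,K_{p+1}}$. As $s\le km_i$, this proves (i).

We prove by induction on $p$ that $u_{I,K_p}(\Lambda([\eta k]))\to1$ in probability for all $\eta$. Suppose that this holds for $p$. By Lemma \ref{compare}(i), after time $[\eta k/2]$ the chain coincides with a $K_p$-chain with probability tending to $1$. By Lemma \ref{key}(b) and (\ref{deep}), $u_{K_p,K_{p+1}}(\Lambda([\eta k]))\to1$ in probability. This gives the statement for $p+1$.
\end{proof}

\section{Convergence of the Markov chains}\label{sec6}

We keep assumption (G). Let $A_n:Q_I\to\R^{I\setminus J}$ be a linear map with kernel $Q_J$ such that $A_n(X(k)-km)$ has identity covariance. For the chain $\Lambda$ from $\lambda_n$ with transitions (\ref{kernel}), let
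$$Z^n_t=\Big(\frac{\Lambda([kt])_j}{\sigma_j}\Big)_{j\in J},\qquad Y^n_t=A_n\big(\Lambda([kt])-\lambda_n-[kt]m\big).$$
These two processes determine the chain modulo the null roots of the affine components of $J$, which we discard as in \cite{D1}.

\medskip
\paragraph{\bf The main theorem}
\begin{theo}\label{main}
Under (G), the components of $J$ are of finite or affine type. Let $Z$ be the conditioned Brownian motion of type $(J,(\gamma_j)_{j\in J})$, and let $Y$ be an independent standard Brownian motion in $\R^{I\setminus J}$.
\begin{enumerate}
\item For any $\lambda_n$ and any $\eta>0$, the total variation distance between $(\Lambda(r))_{r\ge[\eta k]}$ and the $J$-chain started from $\Lambda([\eta k])$ tends to $0$.
\item If $\lambda_n=0$, there are vectors $c_n$ such that $(Z^n,Y^n-c_n)$ converges in law, locally uniformly on $]0,\infty[$, to $(Z,Y)$, with $Z$ started from $0$.
\item Suppose that no component is collapsed, that $(\lambda_n)_j/\sigma_j\to x_j\in\,]0,\infty[$ for $j\in J$, and that $(\lambda_n)_i\gtrsim km_i$ for $i\notin J$. Then $(Z^n,Y^n)$ converges in law, locally uniformly on $[0,\infty[$, to $(Z,Y)$, with $Z$ started from $x$.
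\end{enumerate}
\end{theo}

We first study the $J$-chain. Let $J'$ be the union of the components of $J$ which are not collapsed, and for a weight $\lambda$ let $\bar\lambda=(\lambda_j/\sigma_j)_{j\in J'}$. For a component $S$ of $J'$, Lemma \ref{walls} shows that the numbers $\sigma_j\sqrt{d_j/2}$, $j\in S$, are asymptotically equal to a common $\sigma_S$. So the $S$-coordinates of $\bar\lambda$ are, up to factors tending to $1$, those of $\lambda/\sigma_S\in E$. Moreover, with the notation of Lemma \ref{semiclassical}, $\sigma_Sy_n$ tends to the point $g$ with coordinates $(\gamma_j)_{j\in S}$. We denote by $\K$, $\Q_t$, $G_t$ and $B$ the products over the components of $J'$ of the objects of section \ref{sec4}. By Donsker's theorem and Lemma \ref{walls}(iii) and (iv),
\begin{equation}\label{donsker}
\Big(\overline{X([kt])},\,A_n(X([kt])-[kt]m)\Big)_{t\ge0}\Longrightarrow(B_t,Y_t)_{t\ge0},
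\end{equation}
where $B$ starts from $0$ and is independent of $Y$.

\begin{lem}\label{invert}
Let $\beta_n$ be random $J$-dominant weights, and let $U_n\in\R^{I\setminus J}$ be a function of $\beta_n$. Given $\beta_n$, let $X'_n$ be a Gibbs weight of $V_J(\beta_n)$. Let $\nu$ be a probability measure on $\R_+^{J'}\times\R^{I\setminus J}$. If $(\bar X_n',U_n)$ converges in law to $\nu(\K\otimes\mathrm{Id})$, then $(\bar\beta_n,U_n)$ converges in law to $\nu$.
\end{lem}
\begin{proof}
On an affine component, $\beta_n$ and $X_n'$ have the same level, so the coordinates of $\bar\beta_n$ are tight. On a finite component $S$, view $X_n'$ as the endpoint of a Gibbs path. By Lemma \ref{paths}(iii) the $\eps_j/\sigma_j$, $j\in S$, are tight, and by Lemma \ref{paths}(ii) so are the coordinates of $\bar\beta_n$. By Lemma \ref{semiclassical}(i), any limit point $\nu'$ satisfies $\nu'(\K\otimes\mathrm{Id})=\nu(\K\otimes\mathrm{Id})$. Lemma \ref{semiclassical}(ii), applied to one factor at a time, gives $\nu'=\nu$.
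\end{proof}

\begin{prop}\label{Jchain}
Let $\Lambda^J$ be the $J$-chain from $\lambda_n$, and suppose that $\bar\lambda_n\to x\in\,]0,\infty[^{J'}$. Then $\big(\overline{\Lambda^J([kt])},A_n(\Lambda^J([kt])-\lambda_n-[kt]m)\big)_{t\ge0}$ converges in law, locally uniformly, to $((Z_j)_{j\in J'},Y)$, with $Z$ started from $x$.
\end{prop}
\begin{proof}
The second component is that of (\ref{donsker}), because $A_n$ vanishes on $Q_J$. Given $\Lambda^J(r)$, the weight $\wt\pi_0+X(r)$ is a Gibbs weight of $V_J(\Lambda^J(r))$. Let $r/k\to t$. By Lemma \ref{semiclassical}(i) and (\ref{donsker}), the normalized coordinates of this weight converge in law to $\K G_t(x,\cdot)=\Q_t\K(x,\cdot)$, independently of the limit $Y_t$ of the second component. Lemma \ref{invert} gives the convergence at time $t$. Since this holds for every sequence $\bar\lambda_n$ tending to an interior point, the Markov property gives the convergence of the finite dimensional distributions.

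On a bounded time interval, the supremum of $\overline{\Lambda^J([kt])}$ is tight. For an affine component this holds because the level is that of $\lambda_n+X([kt])$. For a finite component it follows from (\ref{raising}), Lemma \ref{paths} and (\ref{donsker}). Next, let $\bar\lambda_n$ tend to any $x\in\R_+^{J'}$, possibly on the boundary, and let $r\ll k$. The argument above, with $\nu$ a Dirac mass, shows that $\overline{\Lambda^J(r)}\to x$ in probability. By the strong Markov property, Aldous's tightness criterion \cite{Aldous} is satisfied. The limit is continuous, so the convergence is locally uniform.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Lemma \ref{walls}(iv). Point (1) follows from Proposition \ref{forget}(ii) and Lemma \ref{compare}(i). Point (3) follows from Proposition \ref{forget}(i), Lemma \ref{compare}(i) and Proposition \ref{Jchain}.

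Let $\lambda_n=0$. Consider a collapsed component, with null root $\delta$. Since $(\alpha_l,\delta)\le0$ for all $l\in I$, we have $(\Lambda(r),\delta)\le(X(r),\delta)$. The right-hand side is nonnegative and nondecreasing in $r$, and at time $[kt]$ its mean is negligible compared with the $\sigma_j$ of the component. So the corresponding coordinates of $Z^n$ tend to $0$ locally uniformly.

Let $t>0$ and $r=[kt]$. Given $\Lambda(r)$, the weight $X(r)$ is a Gibbs weight of $V(\Lambda(r))$. Let $X'$ be, given $\Lambda(r)$, a Gibbs weight of $V_J(\Lambda(r))$. Let $\Xi$ be an independent Gibbs weight of $M_{I,J}$. By Proposition \ref{forget}(ii) and Lemma \ref{compare}(ii),
\begin{equation}\label{tv}
X(r)\text{ and }X'+\Xi\text{ are asymptotically equal in total variation.}
\end{equation}
The law of $\Xi$ does not depend on $t$. Each coordinate of the vector in (\ref{donsker}) has variance at most $t$. We condition on $X'$ in (\ref{tv}), apply Chebyshev's inequality, and take $t$ arbitrarily small. This shows that every coordinate of $(\bar\Xi,A_n\Xi)$, minus its median, tends to $0$ in probability. We let $-c_n$ be the vector of the medians of $A_n\Xi$.

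For $j\in J'$, the median $e_n$ of $\Xi_j/\sigma_j$ tends to $0$. Indeed $M_{I,J}$ is integrable for $\g_J$, so (\ref{string}) applies to $\Xi$. It gives $\P(\Xi_j>0)\ge\P(\Xi_j<0)$, whence $\liminf e_n\ge0$. Suppose that $e_n\ge\epsilon>0$ along a subsequence. As $\theta_j\sigma_j$ is bounded, (\ref{string}) with $p=[\epsilon\sigma_j/2]$ shows that $\Xi_j/\sigma_j$ is close to $e_n-\epsilon$ with a probability bounded below. This contradicts its concentration at $e_n$.

Since $A_n(X'-\Lambda(r))=0$, it now follows from (\ref{tv}) and (\ref{donsker}) that $(\bar X',Y^n_t-c_n)$ converges in law to $(B_t,Y_t)$, for every $t>0$. By Proposition \ref{intertwine}, $B_t$ has law $\Q_t\K(0,\cdot)$. By Lemma \ref{invert}, $(Z^n_t,Y^n_t-c_n)$ converges in law to $(Z_t,Y_t)$. The law $\Q_t(0,\cdot)$ is carried by the open orthant. So point (1), the Markov property and Proposition \ref{Jchain} give the convergence on $[t,\infty[$, and $t>0$ is arbitrary.
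\end{proof}

Two regimes are outside the theorem. One consists of the limits with jumps, for which (G) fails. The other is a start at a macroscopic level in a collapsed component, where the Brownian motion in a fixed alcove is expected (see the introduction of \cite{D2}).

\section{All the finite and affine subdiagrams occur}\label{sec7}

\begin{theo}\label{real}
Let $J\subset I$ have components of finite or affine type, and let $\gamma\in\R_+^J$ be nonzero on each affine component. Let $\omega$ be a fixed dominant integral weight which is nonzero on each component of $J$ and satisfies $\omega_i\ge1$ for $i\notin J$. Then there is a sequence $(h_n)$ which satisfies (G) with $k_n=n$ and gives rise to $(J,\gamma)$.
\end{theo}
\begin{proof}
We take $\theta_j=c_j/\sqrt n$ on the finite components and $\theta_j=c_j/n$ on the affine ones. The constants $c_j\ge0$ will be chosen later, and they do not all vanish on an affine component. Let $p=1/\log n$. For $i\notin J$ the weight $-\alpha_i$ is $J$-dominant, and we define $\theta_i$ by $\ch^J_{-\alpha_i}(h)=p$. Then $\theta_i\ge\log(1/p)\to\infty$.

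\smallskip
\emph{A fixed module of $\g_J$.} Let $W$ be a Gibbs weight of $V_S(\lambda)$, where $S$ is a component of $J$ and $\lambda$ is fixed and nonzero on $S$. If $S$ is of finite type, the law of $W$ tends to the one obtained for $h=0$, whose covariance on $\a$ is a positive scalar $v(\lambda)$.

If $S$ is affine, let $y\in E$ correspond to $h$. Then $\hat y$ does not depend on $n$, and $\ell(y)=c(\delta)/n$ with $c(\delta)=\sum_{j\in S}\delta^jc_j$. Let $y'=\epsilon\hat y+z$, with $\epsilon-\ell(y)$ and $z$ complex and smaller than a small multiple of $1/n$. By (\ref{frenkel}), $\log\big(\Theta(\lambda+\rho,y')/\Theta(\rho,y')\big)$ is the sum of an affine function of $y'$, of an exponentially small term, and of
$$\frac{\lambda_0}{\epsilon}\Big(\frac1{\ell(\rho)}-\frac1{\ell(\lambda+\rho)}\Big)+\frac{\ell(\lambda)|z|^2}{2\epsilon}.$$
Its derivatives are the cumulants of $W-\lambda$. So the centered weight, normalized by $n^{3/2}$ along $\delta$ and by $n^{1/2}$ in the other directions, converges with all its moments to a nondegenerate Gaussian vector. Moreover $\E W_j=O(1)$, and $\Var W_j$ is equivalent to $2n\ell(\lambda)/(d_jc(\delta))$, for $j\in S$.

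The components contribute independently. Hence a Gibbs weight $W$ of any fixed module $V_J(\lambda)$ satisfies, uniformly in $n$ and in the linear form $f$,
\begin{equation}\label{kurt}
\E\,|f(W)-\E f(W)|^4\le C(\Var f(W))^2.
\end{equation}

\smallskip
\emph{Comparison with a free model.} The sum of the root spaces $\g_{-\alpha}$, $\alpha\in R_I\setminus R_J$, is generated as a Lie algebra by $\mathfrak n_1=\bigoplus_{i\notin J}V_J(-\alpha_i)$. So $V(\omega)$ is a quotient of $\bigoplus_{q\ge0}\mathfrak n_1^{\otimes q}\otimes V_J(\omega)$. For $n$ large this space has a convergent character near $h$, so $h$ is in the interior of the region of convergence. Since $\omega_i\ge1$ for $i\notin J$, the terms $q=0$ and $q=1$ are not affected by the quotient.

Let $W^0$ and $W^i$, $i\notin J$, be independent Gibbs weights of $V_J(\omega)$ and $V_J(-\alpha_i)$. For $n$ large, the law of $X(1)$ is at most twice the law of $W^0$ plus a geometric number, of mean $O(p)$, of independent copies of the $W^i$. It is at least half the sum of the law of $W^0$ and of $p$ times the laws of the $W^0+W^i$. Put
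$$N(f)=\Var f(W^0)+\sum_{i\notin J}\E f(W^i)^2.$$
The lower bound gives $\Var f(X(1))\ge pN(f)/C$. The upper bound and (\ref{kurt}) give $\E|f(X(1)-m)|^4\le CN(f)^2$. As $np^2\to\infty$, Lyapunov's condition holds uniformly in $f$, and (G) follows.

The same bounds show that $\Var X(1)_j/\Var W^0_j\to1$ for $j\in J$. By Lemma \ref{walls}(ii), the drift of the wall $i\notin J$ is infinite, and that of the wall $j\in J$ is
$$c_j\sqrt{\frac{v(\omega)}{2d_j}}\ \text{ in finite type},\qquad c_j\sqrt{\frac{\ell(\omega)}{2d_jc(\delta)}}\ \text{ in affine type}.$$
On each component we take $c_j$ proportional to $\gamma_j\sqrt{d_j}$, and we adjust the factor so that these drifts are the $\gamma_j$.
\end{proof}

For $\g=\hat{\mathfrak{sl}_2}$, $\omega=\Lambda_0$ and $h=\frac2n\Lambda_0$, this computation gives $J=I$ and $(\gamma_0,\gamma_1)=(1,0)$. Theorem \ref{main}(3) is then the theorem of \cite{D1}, with convergence of the trajectories.

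\end{document}
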